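\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exex}{Extremal Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\def\eps{\varepsilon}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\mon}{mon}

\title{Ramsey-type tilings in dense graphs: arbitrary graphs and many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Freschi and Treglown asked how many vertex-disjoint monochromatic copies of a graph $H$ must appear in an $r$-edge-coloured $n$-vertex graph of minimum degree $\delta$. Their question has two forms: the copies may have different colours, as in a theorem of Moon, or they must share a colour, as in a theorem of Burr, Erd\H os and Spencer. Their main results concern triangles and two colours.

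We solve the first problem for every $H$, every $r$ and every $\delta$. The answer is described by a function with finitely many linear pieces, which can be computed from $H$ and $r$, and it is attained by a complete multipartite graph. Our error term is an additive constant when $H$ is a clique. In general it is $O(n^{1-c})$, and a polynomial error cannot be avoided. For the second problem we find the exact answer for every clique and every number of colours, provided that $\delta\ge(1-\eps)n$.
\end{abstract}

\maketitle

\section{Introduction}

The Ramsey number $R_r(H)$ is the least order of a complete graph whose edges cannot be coloured with $r$ colours without creating a monochromatic copy of $H$. Precise results on these numbers are rare, but they are available for \emph{tilings}. Here one looks for $mH$, the union of $m$ vertex-disjoint copies of a fixed graph $H$.

\begin{theorem}[Burr, Erd\H os and Spencer~\cite{BES}]
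If $H$ has no isolated vertices and independence number $\alpha(H)$, then $R_2(mH)=(2|H|-\alpha(H))m+O(1)$.
\end{theorem}

Buci\'c and Sudakov~\cite{BS} showed that $R_2(mK_\ell)=(2\ell-1)m+R_2(K_{\ell-1})-2$ once $m$ is exponentially large in $\ell$. Progress for more colours is recent. Freschi, Martin and Treglown~\cite{FMT} determined $R_r(mH)$ up to an additive constant when $r=3$, when $\chi(H)\ge r$, and when $H$ has no bipartite component. Liu, Turevskii, Wang and Yan~\cite{LTWY} expressed its asymptotic value through finitely many linear programs.

An older line of work allows each copy of $H$ to have its own colour.

\begin{theorem}[Moon~\cite{Moon}]
For $m\ge2$, any $2$-edge-coloured $K_{3m+2}$ contains $m$ vertex-disjoint monochromatic triangles.
\end{theorem}

Schelp~\cite{Schelp} suggested asking what remains of such theorems when the host graph only has large minimum degree. For tilings, Balogh, Freschi and Treglown~\cite{BFT} posed two general problems. In both, $G$ ranges over all $r$-edge-coloured $n$-vertex graphs with $\delta(G)\ge\delta$.

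\begin{problem}[\cite{BFT}]\label{p:BES}
Find the largest integer $m=\mon_r(H;n,\delta)$ such that every $G$ contains a monochromatic $mH$.
\end{problem}

\begin{problem}[\cite{BFT}]\label{p:Moon}
Find the largest integer $m=\mix_r(H;n,\delta)$ such that every $G$ contains $m$ vertex-disjoint monochromatic copies of $H$, not necessarily of the same colour.
\end{problem}

For one colour the problems coincide, and they lead to the tiling theorems of Hajnal and Szemer\'edi~\cite{HS}, Koml\'os~\cite{Kom}, Shokoufandeh and Zhao~\cite{SZ}, and K\"uhn and Osthus~\cite{KO}. For $H=K_2$, Problem~\ref{p:BES} was settled in~\cite{GS,ORR}. Write $t:=n-\delta$. It was shown in~\cite{BFT} that, for $n\ge5t$,
\begin{equation}\label{e:BFT}
\mix_2(K_3;n,\delta)=\min\Big\{n-5t,\ \frac{n-4t}2,\ \frac{n-2t}3\Big\}+o(n),
\end{equation}
and that only rounding is needed outside the range $6t<n<8t$. The same paper determines $\mon_2(K_3;n,\delta)$ when $n\ge66t$ and when $5t\le n\le6t$, and treats Problem~\ref{p:Moon} for cliques at the two ends of the range of $\delta$. Its authors describe both general problems as wide open. In particular, they ask for a better error term in~\eqref{e:BFT}, and for an extension of their large-degree result on Problem~\ref{p:BES} to larger cliques and more colours.

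\subsection{Main results}
Our first theorem solves Problem~\ref{p:Moon} for all values of the parameters. Fix $r\in\mathbb N$ and a graph $H$ with $h$ vertices and at least one edge.

\begin{define}
A \emph{pattern} in an $r$-edge-coloured graph $Q$ is a map $\psi:V(H)\to V(Q)$ that sends all edges of $H$ to edges of one colour. A \emph{cover} of $Q$ is a function $w:V(Q)\to[0,\infty)$ such that $\sum_{v\in V(H)}w(\psi(v))\ge1$ for every pattern $\psi$. For $\rho>0$ and $q=\lceil\rho\rceil$, set
\[
f(\rho)=f_{H,r}(\rho):=\min\big\{w(1)+\dots+w(q-1)+(\rho-q+1)w(q)\big\},
\]
where the minimum is over all $r$-edge-colourings of the complete graph on $[q]$ and all their covers.
\end{define}

\begin{theorem}\label{t:Moon}
There are $C,K\in\mathbb N$, depending only on $H$ and $r$, such that for all integers $0\le\delta<n$ and $t=n-\delta$,
\[
tf(n/t)-Ct^{1-1/K}\ \le\ \mix_r(H;n,\delta)\ \le\ tf(n/t).
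\]
If $H$ is a clique then one may take $K=1$, so the two bounds differ by a constant. Moreover, $f$ is continuous and has finitely many linear pieces, whose coefficients are rational and computable from $H$ and $r$.
\end{theorem}

The upper bound comes from a complete multipartite graph in which all classes but one have size $t$. So, up to the error term, this single graph is the worst host for every $H$ and $r$. Some reference to finite colouring problems is necessary: for $H=K_\ell$, the function $f$ vanishes precisely on $(0,R_r(K_\ell)-1]$. A polynomial error is also necessary for general $H$; see Section~\ref{s:ex1}.

By~\eqref{e:BFT} and Theorem~\ref{t:Moon}, $f_{K_3,2}(\rho)=(\rho-4)/2$ on $[6,8]$. This gives the following improvement of~\eqref{e:BFT}.

\begin{corollary}\label{c:tri}
Every $2$-edge-coloured $n$-vertex graph $G$ with $5n/6\le\delta(G)\le7n/8$ contains $(4\delta(G)-3n)/2-O(1)$ vertex-disjoint monochromatic triangles.
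\end{corollary}

Our second theorem concerns Problem~\ref{p:BES}. It involves a variant of the Ramsey number.

\begin{define}
Let $r,\ell\ge3$. An \emph{$\ell$-core} is an $r$-edge-coloured complete graph with vertex partition $S,A_1,\dots,A_r$ such that each $A_c$ spans a $K_\ell$ of colour $c$, each vertex outside $A_c$ sends a single colour to $A_c$, and there is no further monochromatic $K_\ell$. Let $s_r(\ell)$ be the largest possible value of $|S|$. Also set $s_2(\ell):=R_2(K_{\ell-1})-1$.
\end{define}

\begin{theorem}\label{t:BES}
For all $\ell\ge3$ and $r\ge2$ there is $\eps>0$ such that the following holds. If $(1-\eps)n\le\delta<n$ and $t=n-\delta$, then $\mon_r(K_\ell;n,\delta)$ is equal to
\begin{enumerate}[label=(B.\arabic*)]
\item \makebox[4.5cm]{$\left\lfloor\dfrac{n-s_2(\ell)t+1}{2\ell-1}\right\rfloor$} if $r=2$,\medskip
\item \makebox[4.5cm]{$\left\lfloor\dfrac{n-s_r(\ell)t+r-1}{r\ell}\right\rfloor$} if $r\ge3$.
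\end{enumerate}
\end{theorem}

For $t=1$, part (B.1) is the formula of Buci\'c and Sudakov, and for $\ell=3$ it is the formula $\lfloor(\delta+1)/5\rfloor$ of~\cite{BFT}. We do not recover their explicit ranges. Two new cases are $\lfloor(5\delta-4n+1)/7\rfloor$ for $K_4$ in two colours, and $\lfloor(2\delta-n+2)/9\rfloor$ for $K_3$ in three colours.

The proofs build on several earlier ideas. Fractional covers were used to prove Koml\'os's theorem by Hladk\'y, Hu and Piguet~\cite{HHP}, and for Ramsey tilings in~\cite{LTWY}. A weak form of Theorem~\ref{t:Moon} can be obtained by tiling with the complete multipartite graphs of~\cite{Kom} and applying Ramsey's theorem in each tile. That approach loses vertices in each of linearly many tiles, and the main work here is to avoid this loss without knowing the extremal colourings. As in~\cite{SZ,KO}, we begin by separating the large, nearly independent sets. The gadgets used for Theorem~\ref{t:BES} descend from the bowties of~\cite{BES} and the absorbers of~\cite{BS}; see also~\cite{FMT}.

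\subsection{Organisation of the paper and notation}
Section~\ref{s:ex} contains the extremal examples. Theorems~\ref{t:Moon} and~\ref{t:BES} are proved in Sections~\ref{s:Moon} and~\ref{s:BES}, and Section~\ref{s:end} lists some open problems.

The colours are $[r]=\{1,\dots,r\}$. We count each vertex as a non-neighbour of itself. A graph is \emph{$t$-dense} if every vertex has at most $t$ non-neighbours, that is, if $\delta(G)\ge|G|-t$. This property passes to induced subgraphs. A $t$-dense graph with more than $it$ vertices contains $K_{i+1}$, by the greedy algorithm. In a \emph{blow-up} of a coloured graph, vertices are replaced by independent sets and edges by complete bipartite graphs of the same colour. For a vector $y$ we write $y(I):=\sum_{v\in I}y(v)$, and $|y|$ denotes the sum of all its coordinates, with signs. Constants in hierarchies are chosen from right to left.

\section{Extremal examples for Theorems~\ref{t:Moon} and~\ref{t:BES}}\label{s:ex}

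\subsection{Extremal example for Theorem~\ref{t:Moon}}\label{s:ex1}

\begin{exex}\label{x:1}
Let $q=\lceil n/t\rceil$, and take a colouring of $K_q$ and a cover $w$ that attain $f(n/t)$. Blow up the vertices $1,\dots,q-1$ to classes of size $t$, and the vertex $q$ to a class of size $n-(q-1)t$.
\end{exex}

\begin{lemma}\label{l:x1}
This graph is $t$-dense, has $n$ vertices, and contains at most $tf(n/t)$ vertex-disjoint monochromatic copies of $H$.
\end{lemma}

\begin{proof}
Give each vertex the weight of its class. The total weight is $tf(n/t)$. A monochromatic copy of $H$ projects to a pattern, so it has weight at least $1$.
\end{proof}

For $H=C_4$ we have $f(\rho)=(\rho-1)/2$ on $[1,2]$, so $tf(n/t)=\delta/2$ when $\delta\le n/2$. There are $C_4$-free graphs with $\delta=\Theta(\sqrt n)$. Hence the error term in Theorem~\ref{t:Moon} can have order $\sqrt t$.

\subsection{Extremal examples for Theorem~\ref{t:BES}}
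Put $s:=s_r(\ell)$. Set $(a_1,a_2):=(\ell,\ell-1)$ if $r=2$, and $a_1=\dots=a_r:=\ell$ if $r\ge3$. Let $a:=\sum_ca_c$. Both formulas in Theorem~\ref{t:BES} then read $\lfloor(n-st+r-1)/a\rfloor$.

Cores exist for all $r,\ell\ge3$. Take $S=\emptyset$. Give the edges between $A_i$ and $A_j$ colour $i-1$ if $2\le i<j$, colour $r$ if $i=1<j<r$, and colour $r-1$ if $(i,j)=(1,r)$. The edges of colour $c$ between the sets form a bipartite graph that avoids $A_c$, as required.

\begin{exex}
Let $r=2$. For $c\in[2]$, let $A_c$ be a clique of colour $c$ on $a_cm-1$ vertices. Let $S^*$ be a blow-up, with classes of size $t$, of a colouring of $K_s$ with no monochromatic $K_{\ell-1}$. Join $A_1$ to $A_2\cup S^*$ in colour $2$, and join $A_2$ to $S^*$ in colour $1$.
\end{exex}

\begin{exex}
Let $r\ge3$ and take an $\ell$-core with $|S|=s$. Blow up each vertex of $S$ to a class of size $t$. Replace each $A_c$ by a clique of colour $c$ on $a_cm-1$ vertices, keeping the colours to the rest of the graph.
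\end{exex}

\begin{lemma}\label{l:x2}
Both graphs are $t$-dense, have $am-r+st$ vertices, and contain no monochromatic $mK_\ell$.
\end{lemma}

\begin{proof}
It suffices to see that a $K_\ell$ of colour $c$ has at least $a_c$ vertices in $A_c$. For $r\ge3$ this follows from the definition of a core. For $r=2$, a monochromatic clique that meets $S^*$ has at most $\ell-2$ vertices in $S^*$ and at most one elsewhere. So every monochromatic $K_\ell$ lies in $A_1\cup A_2$. It lies in $A_1$ if it has colour $1$, and it has at most one vertex in $A_1$ if it has colour $2$.
\end{proof}

Taking induced subgraphs gives the upper bound in Theorem~\ref{t:BES}.

\section{Proof of Theorem~\ref{t:Moon}}\label{s:Moon}

The plan is to share out all but a bounded number of vertices among cliques of a reduced graph. In each clique, linear programming provides a fractional tiling of the right size. Only boundedly many kinds of clique occur, so rounding costs a constant.

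\subsection{The function $f$}

\begin{fact}\label{f:LP}
Let $Q$ be an $r$-edge-coloured complete graph and let $y\in[0,1]^{V(Q)}$ be non-zero. There are numbers $z_\psi\ge0$, indexed by the patterns in $Q$, such that $\sum_\psi z_\psi\ge f(|y|)$ and $\sum_\psi z_\psi|\psi^{-1}(v)|\le y(v)$ for every $v\in V(Q)$.
\end{fact}

\begin{proof}
By linear programming duality, we need $y\cdot w\ge f(|y|)$ for every cover $w$. Given $|y|$, the product $y\cdot w$ is smallest when $y$ is $1,\dots,1,|y|-\lceil|y|\rceil+1$ on the lightest vertices. The restriction of $w$ to these vertices is a cover.
\end{proof}

\begin{lemma}\label{l:f}
The function $f$ is continuous, and on each interval $(q-1,q]$ it is the minimum of finitely many linear functions with computable rational coefficients. Let $N:=R_r(K_h)$ and $\rho_0:=(r^N+h+1)N$. There is a rational $\gamma\ge0$ such that $f(\rho)=(\rho-\gamma)/h$ for all $\rho\ge\rho_0$.
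\end{lemma}

\begin{proof}
On $(q-1,q]$ there is one linear function for each colouring of $K_q$ and each vertex of its polyhedron of covers. A cover of $K_{q-1}$ extends to $K_q$ by giving the new vertex weight $1$, so $f$ is continuous at $q-1$.

A \emph{seed} is a coloured complete graph on $S\mathbin{\dot\cup}T$, together with a cover $w$ equal to $1/h$ on $T$, where $|S|<N$, the set $T$ spans a monochromatic $K_h$, and each vertex of $S$ sends a single colour to $T$. Let $\gamma$ be the maximum of $\sum_{v\in S}(1-hw(v))$ over all seeds. This is the largest value of finitely many rational linear programs. A pattern uses at most $h$ vertices, so $w$ remains a cover if $T$ is enlarged by further vertices of the same kind. Hence $f(\rho)\le(\rho-\gamma)/h$ for $\rho\ge\rho_0$.

Conversely, let $\rho\ge\rho_0$. Take a colouring and a cover $w$ with $f(\rho)=y\cdot w$, where $y=(1,\dots,1,\rho-q+1)$. The set $S:=\{v:w(v)<1/h\}$ spans no monochromatic $K_h$, so $|S|<N$. Consider the $r^NN$ lightest vertices outside $S$, and let $1/h+\zeta$ be their largest weight. Some $N$ of them send the same colours to $S$, and these contain a monochromatic $K_h$, say on $T$. Lower the weights on $T$ to $1/h$ and raise those on $S$ by $h\zeta$. A pattern that meets $S$ does not lose weight, so this gives a seed. Therefore $\sum_{v\in S}(1-hw(v))\le\gamma+Nh^2\zeta$, and
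\[
hf(\rho)-\rho=\sum_vy(v)(hw(v)-1)\ge-\gamma-Nh^2\zeta+(\rho-N-r^NN)h\zeta\ge-\gamma.\qedhere
\]
\end{proof}

By Lemmas~\ref{l:x1} and~\ref{l:f}, only the lower bound in Theorem~\ref{t:Moon} remains. Put $\rho_1:=\rho_0+h$. If $n>\rho_1t$, then a $t$-dense $n$-vertex graph contains $K_N$, and so a monochromatic copy of $H$. Deleting this copy lowers $tf(n/t)$ by exactly $1$. Thus we may assume that $n\le\rho_1t$.

\subsection{A fractional decomposition}
The next lemma says that a small error in the degree condition does no harm once the large independent sets have been separated. Its first part is similar in spirit to the fractional version of Reed's conjecture in~\cite{MR}.

Given $b\ge0$, write $q:=\lceil b\rceil$ and $x:=b+1-q\in(0,1]$. Let $R$ be a graph with parts $\mathcal A_1,\dots,\mathcal A_j,\mathcal B$. A vector on $V(R)$ is \emph{standard} if its support is a clique with one vertex in each $\mathcal A_i$, where it takes the value $1$, and $q$ vertices in $\mathcal B$, where it takes the values $1,\dots,1,x$.

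\begin{lemma}\label{l:dec}
For all $j,b\ge0$ and $0<\eta<1$ there is $\xi>0$ such that the following holds. Let $y$ be a positive weighting of $V(R)$ with $y(\mathcal A_i)=1$ for all $i$ and $y(\mathcal B)=b$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the non-neighbours of each vertex have weight at most $1+\xi$;
\item the non-neighbours of each vertex outside its own part have weight at most $\xi$;
\item every independent subset of $\mathcal B$ has weight less than $1-\eta$.
\end{enumerate}
Then $y$ is a convex combination of standard vectors.
\end{lemma}

\begin{proof}
Suppose first that $j=0$ and $b>0$. Let $\sigma:=\min\{\eta/2,1/q\}$ and $\xi\le\sigma x/q$. By the separation theorem it suffices, given any $w:\mathcal B\to\mathbb R$, to find a random standard vector $z$ with $\mathbb E(z\cdot w)\le y\cdot w$. Order $\mathcal B$ by increasing $w$. Since $|z|=|y|$, summation by parts reduces this to showing that $\mathbb Ez(I)\ge y(I)$ for every initial segment $I$.

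We build $q$-cliques $Q_0,\dots,Q_{q-1}$. To form $Q_0$, repeatedly pick the earliest common neighbour of the vertices picked so far. For $i\ge1$, form $Q_i$ in the same way, except that the $i$th and $(i+1)$th vertices are picked together. They form an edge in the common neighbourhood of the first $i-1$ vertices, whose later end is as early as possible. Let $u:=y(I)$. Conditions (a) and (c), with $q\xi\le\eta/2$, give the following.
\begin{enumerate}[label=(\roman*)]
\item If $i\ge1$ and $u\ge i-\eta/2$, then $|Q_i\cap I|\ge i+1$.
\item If $0\le m<q$ and $u>m(1+\xi)$, then $|Q_i\cap I|\ge m+1$ for every $i\ne m+1$.
\end{enumerate}
Taking $I=\mathcal B$ shows that all the cliques exist.

Let $Q$ be $Q_i$ with probability $\sigma$ for each $i\ge1$, and $Q_0$ otherwise. Let $z$ be the standard vector on $Q$ that gives the value $x$ to the last vertex in the order. Then $z(I)=\min\{|Q\cap I|,b\}$. Suppose that $m<u\le m+1$. By (i) and (ii), every $Q_i$ has at least $m$ vertices in $I$. If $u\le m(1+\xi)$, then $Q_m$ has at least $m+1$, so $\mathbb Ez(I)\ge m+\sigma x\ge u$. Otherwise every $Q_i$ has at least $m+1$ vertices in $I$, except possibly $Q_{m+1}$ when $m+1<q$ and $u<m+1-\eta/2$. So $\mathbb Ez(I)$ is at least $\min\{m+1,b\}\ge u$ if there is no exception, and at least $m+1-\sigma\ge u$ if there is one.

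For general $j$, start with a random standard vector on $\mathcal B$ that has mean $y|_{\mathcal B}$, and add the parts $\mathcal A_i$ one at a time. The current random clique $Q$ contains any vertex $v$ with probability at most $y(v)/x$. By (b), a fixed vertex of $\mathcal A_i$ has a non-neighbour in $Q$ with probability at most $\xi/x\le1/2$. Also, for fixed $Q$, such vertices have total weight at most $(j+q)\xi\le1/2$. These two bounds imply the weighted Hall condition. So $Q$ can be coupled with a vertex of $\mathcal A_i$, distributed according to $y$, that is always adjacent to all of $Q$.
\end{proof}

\subsection{The structure of a counterexample}
Set $k:=1$ if $H$ is a clique, and $k:=(h^2)!$ otherwise. Let $p:=\rho_1+1$ and $K:=(k-1)r^p+1$. Suppose that the lower bound fails for every $C$. Then there is a sequence of $t$-dense coloured graphs $G$, with $t\le n\le\rho_1t$, for which the shortfall from $tf(n/t)$, divided by $t^{1-1/K}$, tends to infinity. In particular $t\to\infty$, and all asymptotic notation refers to this sequence. We may assume that $n/t\to\rho$.

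Choose $j\ge0$ maximal such that, along a subsequence, $G$ has disjoint sets $I_1,\dots,I_j$, each of size at least $t-o(t)$ and spanning $o(t^2)$ edges. Pass to this subsequence. By maximality there is $\eta>0$ such that, eventually, every set of at least $(1-2\eta)t$ vertices outside $\bigcup I_i$ spans at least $\eta t^2$ edges. As $G$ is $t$-dense, $|I_i|=t+o(t)$ and only $o(t^2)$ non-edges leave $I_i$.

Let $b:=\rho-j$, and define $q$ and $x$ as above. Fix $0<\theta<x$ such that $\lceil b+\theta\rceil=\lfloor b\rfloor+1$ and $f$ is linear on each of $[\rho-\theta,\rho]$ and $[\rho,\rho+\theta]$. Choose constants
\[
\eps\ll\beta\ll d'\ll d\ll\xi\ll\mu\ll\eta,\theta,1/K,1/p,1/r,1/h.
\]
Terms written $O(1)$ may depend on all of them. In all other $O(\cdot)$ terms, the implicit constant depends only on $H$, $r$, $b$ and $\theta$.

Let $A_i$ be the set of vertices with at most $\mu t$ neighbours in $I_i$. These sets are disjoint, and $|A_i\triangle I_i|=o(t)$. Let $B$ be the set of remaining vertices. We call $A_1,\dots,A_j,B$ the \emph{parts}. They have the following properties.
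\begin{enumerate}[label=(P\arabic*)]
\item There are $o(t^2)$ non-edges between different parts.
\item A vertex of $A_i$ has at most $2\mu t$ neighbours in $A_i$, and at most $2\mu t$ non-neighbours outside $A_i$.
\item A vertex of $B$ has at least $\mu t/2$ neighbours in each $A_i$.
\item Every set of at least $(1-\eta)t$ vertices of $B$ spans at least $\eta t^2$ edges.
\end{enumerate}

Put $\pi(A_i):=1$ and $\pi(B):=b$. For each part $P$, let $D(P):=|P|-\pi(P)t=o(t)$. Fix a large constant $C_0=C_0(H,r)$. Whenever $0<D(A_i)<C_0t^{1-1/K}$, delete $D(A_i)$ vertices from $A_i$. This changes $tf(n/t)$ by $O(t^{1-1/K})$, so we still have a sequence of counterexamples. We will reach a contradiction by finding $tf(n/t)-O(1)$ disjoint monochromatic copies of $H$.

\begin{claim}\label{c:bic}
If $D(A_i)>0$, then $A_i$ contains at least $D(A_i)/\theta$ disjoint monochromatic copies of $K_{K,K}$.
\end{claim}

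\begin{proof}
Write $D=D(A_i)$. The graph $G[A_i]$ has minimum degree at least $D$, so it has at least $Dt/2$ edges. By (P2), deleting at most $D/\theta$ copies of $K_{K,K}$ destroys at most $4K\mu Dt/\theta\le Dt/4$ of them. At least $C_0t^{2-1/K}/4$ edges remain. Since a $K_{K,K}$-free graph on at most $2t$ vertices has $O(t^{2-1/K})$ edges~\cite{KST}, some colour contains another copy.
\end{proof}

Let $e_P$ be the unit vector of the part $P$. By cancelling surpluses against deficits, we can write
\[
D=\sum_u\lambda_uu,\qquad 0<\lambda_u=o(t).
\]
Here each \emph{direction} $u$ has the form $e_P-e_{P'}$, $e_P$ or $-e_{P'}$ with $D(P)>0>D(P')$, and the last two forms do not both occur. We have $\sum_u\lambda_u|u|=n-\rho t$, and all non-zero terms of this sum have the same sign. So the choice of $\theta$ gives
\begin{equation}\label{e:lin}
\Big(t-\sum_u\frac{\lambda_u}\theta\Big)f(\rho)+\sum_u\frac{\lambda_u}\theta f(\rho+\theta|u|)=tf(n/t).
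\end{equation}

\subsection{Cells and frames}
We use the multicolour regularity lemma~\cite{KS} in the following form. There are disjoint \emph{clusters} $V_1,\dots,V_M$ of a common size $L$, where $1/\eps\le M=O(1)$. Each lies in one part, and together they cover all but $\eps n$ vertices. Each cluster forms an $\eps$-regular pair in every colour with all but at most $\eps M$ other clusters. If $b=0$, then no cluster lies in $B$.

Join two clusters if they are $\eps$-regular in every colour and some colour has density at least $d$ between them. Give the edge one such colour. A non-adjacent regular pair has total density less than $rd$. So $t$-density, (P1) and (P4) yield, respectively:
\begin{enumerate}[label=(R\arabic*)]
\item the non-neighbours of a cluster have total size at most $(1+\xi)t$;
\item those outside its own part have total size at most $\xi t$;
\item an independent set of clusters in $B$ has total size less than $(1-\eta)t$.
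\end{enumerate}

Give the clusters in each part $P$ equal weights with sum $\pi(P)$. Each weight is $(1+O(\eps))L/t$. By Lemma~\ref{l:dec}, with $4\xi$ and $\eta/2$ in place of $\xi$ and $\eta$, this weighting is a convex combination $\sum_i\alpha_iz_i$ of standard vectors. By Carath\'eodory's theorem we need at most $M+1$ of them. Ignore the indices with $\alpha_it<\sqrt\eps L$; their coefficients sum to $O(\sqrt\eps)$.

For each remaining $i$ and each cluster $V$ in the support of $z_i$, choose a subset of $V$ of size $\lfloor(1-\sqrt\eps)\alpha_itz_i(V)\rfloor$, all these subsets being disjoint. Each has at least $x\sqrt\eps L/2$ vertices. Delete a proportion $\eps^{1/4}$ of each subset, including all vertices whose degree into another subset with the same index is atypically low in the relevant colour. We call the resulting sets \emph{cells}. The cells with index $i$ form the $i$th \emph{frame}. Two cells are adjacent, in a given colour, if their clusters are. Then (R1)--(R3) hold for cells, and so do the following properties.
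\begin{enumerate}[label=(C\arabic*)]
\item The cells of the $i$th frame have sizes $t_iz_i(V)+O(1)$, for some numbers $t_i$ with $\sum_it_i\le t$.
\item The set $X$ of vertices that lie in no cell has size at most $\eps^{1/5}t$.
\item Adjacent cells form an $\eps^{1/3}$-regular pair of density at least $d/2$ in the colour of their edge. The pair is $(\eps^{1/3},d/2)$-super-regular if the cells belong to the same frame.
\end{enumerate}

\subsection{Allocating the vertices}
A \emph{job} consists of a coloured complete graph $Q$, a vector of \emph{rates} $y\in[0,1]^{V(Q)}$ and a \emph{duration} $\tau\ge0$. The vertices of $Q$ are called \emph{slots}. Each slot is a cell or a \emph{private set} of vertices inside one part. The cells of $Q$ form a clique, and keep their colours.

The job \emph{reserves} the amount $\tau y(U)$ in the slot $U$. A private set belongs to just one job and is reserved in full, which determines the duration of that job. The \emph{profile} of a job lists its total rate in each part, and its \emph{value} is $\tau f(|y|)$. Private sets occur in only two ways.
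\begin{itemize}
\item A \emph{vertex job} has one private set, a single vertex.
\item A \emph{biclique job} has two private sets of size $k$. They form a monochromatic $K_{k,k}$, in the colour of the corresponding edge of $Q$.
\end{itemize}
In both cases we require each cell $U$ of the job to contain at least $d|U|$ vertices that are joined to all the private vertices in the colours prescribed by $Q$.

\begin{claim}\label{c:jobs}
Let $\mathcal O$ be a set of cells of total size at most $\xi t$. Each of the following jobs exists, and can be chosen to use no cell of $\mathcal O$.
\begin{enumerate}[label=(\roman*)]
\item A vertex job with profile $\pi$ for any given $v\in X$, unless $v\in B$ and $b=0$.
\item If $b=0$, a vertex job with profile $\pi+\theta u$ for any given $v\in B$ and direction $u$ with $u(B)=1$.
\item A biclique job with profile $\pi+\theta u$, for any direction $u$ with $u(A_i)=1$, whose private sets lie in any given monochromatic $K_{K,K}$ in $A_i$.
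\item A job with profile $\pi+\theta u$ that uses only cells, for any direction $u$ not covered by (ii) or (iii).
\end{enumerate}
\end{claim}

\begin{proof}
To obtain a profile $\pi'$, we take $\lceil\pi'(P)\rceil$ slots of equal rate in each part $P$. So we need one slot in each $A_i$, or two private slots in case (iii). In $B$ we need $q$ slots, or $\lfloor b\rfloor+1$ if $u(B)=1$.

In (i) and (ii), call a cell $U$ \emph{good} if $v$ has at least $rd|U|$ neighbours in it. If $v\in A_i$, then by (P2) the other cells outside $A_i$ have total size at most $3\mu t$. If $v\in B$, then the cells that are not good have total size at most $(1+\xi)t$, and by (P3) the good cells in each $A_i$ have total size at least $\mu t/3$.

Choose good cells outside $\mathcal O$ greedily, starting with those in $B$. When we choose a cell in $B$, at most $q-1$ earlier slots lie in $B$. By (R1), the available cells have total size at least
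\[
bt-(q-1)(1+\xi)t-O(\mu)t\ge xt/2.
\]
When we choose a cell in some $A_i$, the set $\mathcal O$ and the earlier cells exclude a total size of at most $(p+1)\xi t<\mu t/3$, by (R2). So we can finish. In each chosen cell, use the colour most frequent at $v$.

In (iii), call a cell good if at least half of its vertices are adjacent to all $2K$ vertices of the given graph. By (P2), the other cells outside $A_i$ have total size at most $8K\mu t$. So the same greedy choice works. In each chosen cell $U$, at least $r^{-2K}|U|/2\ge d|U|$ vertices send the same colours to the $2K$ vertices. This assigns to each of the $2K$ vertices a sequence of at most $p$ colours. By the choice of $K$, each side contains $k$ vertices with the same sequence. These are the private sets.

In (iv), the greedy choice works unless $b$ is a positive integer and $u(B)=1$. In that case choose $b-1$ cells of $B$ greedily. Their common neighbours in $B$ outside $\mathcal O$ have total size at least $(1-\eta)t$, so they contain an edge by (R3). Add this edge, and continue as before.
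\end{proof}

We now choose the jobs in three rounds.

\medskip\noindent\textbf{Round 1.}
For each direction $u$, choose jobs with profile $\pi+\theta u$ and total duration $\lambda_u/\theta+O(1)$, as follows.
\begin{itemize}
\item If $u(A_i)=1$, take $\lfloor\lambda_u(1+\theta)/(2k\theta)\rfloor$ biclique jobs, each of duration $2k/(1+\theta)$. At most $D(A_i)/\theta$ are needed in $A_i$ in total, so Claim~\ref{c:bic} supplies enough disjoint bicliques.
\item If $u(B)=1$ and $b=0$, take $\lfloor\lambda_u\rfloor$ vertex jobs, each of duration $1/\theta$. Over all such $u$, these use all but $O(1)$ vertices of $B$. Discard the rest of $B$.
\item Otherwise take a single job of duration $\lambda_u/\theta$.
\end{itemize}
This round reserves $o(t)$ in total. A private vertex that lies in a cell counts towards the amount reserved in that cell.

\medskip\noindent\textbf{Round 2.}
Give each remaining vertex of $X$ a vertex job with profile $\pi$. At each step, let $\mathcal O$ consist of the cells $U$ in which more than $\xi\beta|U|$ is already reserved. By (C2), the total amount reserved is always $O(\eps^{1/5})t\le\xi^2\beta t$. So $\mathcal O$ has total size at most $\xi t$, and Claim~\ref{c:jobs} applies. At the end, at most $2\xi\beta|U|$ is reserved in each cell $U$.

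Let $t'\le\xi\beta t$ be the total duration of Rounds 1 and 2. These rounds reserve $\pi(P)t'+D(P)+O(1)$ in the part $P$, and this includes all but $O(1)$ vertices of $X\cap P$. Hence the unreserved amount in the cells of $P$ is $\pi(P)(t-t')+O(1)$.

\medskip\noindent\textbf{Round 3.}
Reserve $(1-\beta)|U|$ in each cell $U$ for its frame. By (C1), the $i$th frame then supports a job with profile $\pi$ and duration $(1-\beta)t_i-O(1)$.

Let $y(U)$ be the amount that is still unreserved in $U$, so $0<y(U)\le\beta|U|$. The sum of $y$ over the cells of $P$ is $\pi(P)t''+O(1)$, where
\[
t'':=t-t'-(1-\beta)\sum_it_i\ge(1-\xi)\beta t.
\]
Decrease $t''$ and the $y(U)$ by $O(1)$ so that these sums are exactly $\pi(P)t''$. Now $y(U)/t''\le(1+2\xi)|U|/t$ for every cell. By (R1)--(R3), Lemma~\ref{l:dec} applies to $y/t''$, again with $4\xi$ and $\eta/2$. It gives $O(1)$ jobs with profile $\pi$ and total duration $t''$, which reserve exactly $y$.

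\medskip
The jobs of the three rounds have total duration $t+O(1)$. Those with profile $\pi+\theta u$ have total duration $\lambda_u/\theta+O(1)$, and all others have profile $\pi$. By~\eqref{e:lin}, their total value is $tf(n/t)+O(1)$.

\subsection{Embedding the copies of $H$}
Set the frames aside. Put two of the other jobs in the same group if they have the same cells, colours and rates. There are $O(1)$ groups.

Consider a group of vertex jobs. For each of its private vertices, the neighbourhoods in the prescribed colours form a box of density at least $d^p$ in the product of the cells. By averaging, among any $\lceil2k/d^p\rceil$ such boxes there are $k$ whose intersection has density at least $d'$. So, after discarding $O(1)$ vertex jobs, we can merge the rest in batches of $k$. Every private set now has size $k$. Every cell $U$ of a job contains at least $d'|U|$ vertices joined to all its private vertices in the prescribed colours.

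Now fix a group with $g$ jobs and total duration $\tau$. Fact~\ref{f:LP}, scaled by $\tau$, gives numbers $z_\psi$. Their sum is at least the value of the group, and they use no more of each slot than the group has reserved. If $\psi$ uses no private slot, we will embed $\lfloor z_\psi\rfloor$ copies of $H$ according to $\psi$.

For each of the other patterns, let $a_\psi$ and $b_\psi$ be the numbers of vertices that it sends to the first and second private slot, where $b_\psi=0$ for vertex jobs. The vector $(z_\psi/g)$, indexed by these patterns, lies in the polytope
\[
\Big\{z'\ge0:\ \sum_\psi a_\psi z'_\psi\le k,\ \ \sum_\psi b_\psi z'_\psi\le k\Big\}.
\]
This polytope has integral vertices by Cramer's rule. Indeed, every non-zero minor of its constraint matrix has absolute value at most $h^2$, and so divides $(h^2)!$. If $H$ is a clique, then $a_\psi,b_\psi\in\{0,1\}$ and every non-zero minor is $\pm1$.

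Write $(z_\psi/g)$ as a convex combination of the vertices, and distribute the $g$ jobs among the vertices in these proportions, rounding down. Each job thus receives a list of patterns that fits into its private sets. Each pattern $\psi$ is listed between $z_\psi-O(1)$ and $z_\psi$ times in total.

Embed all the required copies of $H$ one after another. Vertices sent to a private slot go to unused vertices of that private set. The other vertices go to unused vertices of the cells that are correctly joined to the private sets. At most $\beta|U|$ vertices of a cell $U$ are ever used in this process or belong to private sets. So at least $(d'-\beta)|U|$ candidates are always available. By (C3), the standard embedding lemma for regular pairs~\cite{KS} provides the next monochromatic copy.

Finally, consider the $i$th frame. Each of its cells $U$ has at least $(1-\beta)|U|$ unused vertices, and the unused sets are pairwise $(2\eps^{1/3},d/4)$-super-regular in their colours. If these pairs were complete, then Fact~\ref{f:LP} and rounding down would give $(1-\beta)t_if(\rho)-O(1)$ disjoint monochromatic copies of $H$. The Blow-up Lemma~\cite{KSS} states that a graph of bounded maximum degree which embeds in the complete pairs also embeds, class by class, in the super-regular pairs. So these copies exist in $G$.

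Altogether we have found $tf(n/t)-O(1)$ disjoint monochromatic copies of $H$. This contradiction proves Theorem~\ref{t:Moon}.\hfill$\square$

\section{Proof of Theorem~\ref{t:BES}}\label{s:BES}

Keep the notation $s$, $a_c$ and $a$ of Section~\ref{s:ex}, and note that $a>(r-1)\ell$. Let $G$ be a $t$-dense coloured $n$-vertex graph with $t\le\eps n$, and let $m:=\lfloor(n-st+r-1)/a\rfloor$. Suppose for a contradiction that $G$ has no monochromatic $mK_\ell$. Put $q:=a-r+1$ and $N:=\ell qr^{(s+1)q}$. Implicit constants in this section depend only on $r$ and $\ell$, and $\eps$ is small compared with all of them.

\begin{define}
A \emph{gadget} consists of disjoint cliques $A_1,\dots,A_r$, where $A_c$ has colour $c$ and $a_cN$ vertices, and each pair of cliques is completely joined in a single colour. If $r=2$, we require this colour to be $2$. For $r=2$, a \emph{reversed gadget} is obtained by exchanging the names of the colours.
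\end{define}

A gadget has $aN$ vertices. It contains $N$ disjoint copies of $K_\ell$ in each colour $c$, each with $a_c$ vertices in $A_c$. We call such copies \emph{ordinary}. When $r=c=2$, an ordinary copy also uses one vertex of $A_1$.

\begin{claim}\label{c:gad}
Possibly after exchanging the colours when $r=2$, there is a family $\mathcal G$ of disjoint gadgets and reversed gadgets that contains $\Omega(n)$ gadgets and satisfies $m-N|\mathcal G|=O(t)$.
\end{claim}

\begin{proof}
A \emph{block} is a monochromatic clique of order $N'$, where $N'$ is a large constant divisible by $\ell$. By the bipartite Ramsey theorem, any $r$ completely joined blocks of distinct colours contain a gadget or a reversed gadget. Each vertex has a non-neighbour in at most $t$ members of any family of disjoint sets. So a family of disjoint blocks with more than $rN't$ blocks of each colour yields a gadget or a reversed gadget. Also, by Ramsey's theorem, any vertex set can be covered by disjoint blocks apart from $O(t)$ vertices.

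Cover $V(G)$ in this way. The blocks of any one colour cover fewer than $\ell m$ vertices. Hence those of each colour cover at least $n-(r-1)\ell m-O(t)=\Omega(n)$ vertices. We obtain $\Omega(n)$ disjoint gadgets and reversed gadgets, and we may assume that at least half are gadgets. Extend them to a maximal disjoint family $\mathcal G$.

Let $g:=m-N|\mathcal G|$, and let $W$ be the set of vertices outside $\mathcal G$, so $|W|\ge ag-r$. Cover $W$ by blocks. By maximality, some colour has only $O(t)$ blocks. The blocks of any other colour cover fewer than $\ell g$ vertices, as there is no monochromatic $mK_\ell$. Thus $ag-r\le(r-1)\ell g+O(t)$, and $g=O(t)$.
\end{proof}

We maintain a $K_\ell$-tiling $\mathcal T_c$ in each colour $c$. Tilings of different colours may overlap. We also maintain a set $U$, disjoint from all the tilings, such that
\begin{equation}\label{e:inv}
|U|\ge n-\sum_ca_c|\mathcal T_c|.
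\end{equation}
Initially, $\mathcal T_c$ consists of $N$ ordinary copies from each member of $\mathcal G$, and $U$ is the set of vertices outside $\mathcal G$. The step below enlarges one tiling by one copy, and alters just one gadget. By Claim~\ref{c:gad}, after $O(t)$ steps some tiling has size $m$, which is a contradiction.

\medskip\noindent\textbf{The step.}
Since $|\mathcal T_c|\le m-1$ for every $c$, inequality~\eqref{e:inv} gives $|U|\ge st+q$. Take $st+q$ vertices of $U$. If $t<q$, let $Z$ be the set of all of them. If $t\ge q$, we use the Hajnal--Szemer\'edi theorem~\cite{HS}, which says that a $t$-dense graph splits into $t$ cliques whose orders differ by at most one. It gives $q$ disjoint copies of $K_{s+1}$, and we let $Z$ be their union. In both cases $|Z|\le(s+1)q$, and deleting any $q-1$ vertices from $Z$ leaves a copy of $K_{s+1}$.

Only $O(t)$ gadgets have been altered or contain a non-neighbour of a vertex of $Z$. So there is an unaltered gadget $A_1,\dots,A_r$ that is completely joined to $Z$. By the choice of $N$, there are sets $A_c'\subseteq A_c$ of size $\ell q$ such that each vertex of $Z$ sends a single colour to each $A_c'$.

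A \emph{piece} is a monochromatic $K_\ell$ in $Z\cup A_1'\cup\dots\cup A_r'$, of colour $c$ say, that has exactly $a_c-i$ vertices in $A_c$ and at most $i$ vertices in $Z$, for some $i\ge1$. We call $i$ its \emph{saving}.

\begin{claim}\label{c:piece}
Any copy of $K_{s+1}$ in $Z$, together with any $\ell$ vertices from each $A_c'$, contains a piece.
\end{claim}

\begin{proof}
For $r\ge3$, these vertices do not form an $\ell$-core, by the definition of $s$. The further monochromatic $K_\ell$ is a piece.

Let $r=2$. If a vertex of the $K_{s+1}$ sends colour $1$ to $A_1'$, then it forms a piece with $\ell-1$ vertices of $A_1'$. So assume that all of them send colour $2$ to $A_1'$. If one of them sends colour $2$ to $A_2'$, then it forms a piece with $\ell-2$ vertices of $A_2'$ and one of $A_1'$. So assume that all of them send colour $1$ to $A_2'$. The $K_{s+1}$ contains a monochromatic $K_{\ell-1}$, of colour $c$ say. Adding a vertex of $A_{3-c}'$ gives a piece with saving $a_c$.
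\end{proof}

Choose disjoint pieces one at a time, until the savings of the pieces of some colour $c$ have a sum $i^*\ge a_c$. Before this happens, the total saving is at most $\sum_c(a_c-1)=q-1$. So at most $q-1$ pieces and at most $q-1$ vertices of $Z$ have been used, and Claim~\ref{c:piece} supplies another piece.

Suppose that there are $p$ pieces of colour $c$. In $\mathcal T_c$, replace the $N$ copies inside the gadget by these $p$ pieces and $N+1-p$ ordinary copies disjoint from them. This uses $a_cN-(i^*-a_c)$ vertices of $A_c$. The remaining $i^*-a_c<\ell$ vertices of $A_c$ can be chosen to lie in no other tiling. Indeed, the only case in which another colour uses $A_c$ is $r=2$ and $c=1$, and then it uses just $N$ of the $\ell N$ vertices. Add these $i^*-a_c$ vertices to $U$, and remove from $U$ the at most $i^*$ vertices that lie in the $p$ pieces. Then $|\mathcal T_c|$ has grown by one and $|U|$ has fallen by at most $a_c$, so~\eqref{e:inv} still holds.

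This completes the step and, with Lemma~\ref{l:x2}, the proof of Theorem~\ref{t:BES}.\hfill$\square$

\section{Further results and concluding remarks}\label{s:end}

\subsection{Triangles in three colours}
The example after Theorem~\ref{t:BES} uses the value $s_3(3)=2$. To see this, note that in a $3$-core with three colours, the edges between $A_i$ and $A_j$ must have the colour other than $i$ and $j$. A vertex of $S$ cannot send colour $c$ to $A_c$, and it cannot send the same colour to two of the sets. So its three colours form one of the two derangements of $[3]$. Two vertices with the same derangement form a monochromatic triangle with a vertex of some $A_c$, while two vertices with different derangements create none.

\subsection{Open problems}
We have not solved Problem~\ref{p:BES} for general $H$, nor for cliques at intermediate minimum degrees. The proof of Theorem~\ref{t:Moon} adds up contributions from many cliques of the reduced graph. This is not enough for Problem~\ref{p:BES}, since different cliques may favour different colours. Is the asymptotic answer to that problem always given by finitely many linear functions?

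The constant $C$ in Theorem~\ref{t:Moon} comes from a compactness argument, and we have no useful bound on it. In particular, Corollary~\ref{c:tri} stops short of the exact bound $\lfloor(4\delta(G)-3n)/2\rfloor$ expected in~\cite{BFT}. It would also be interesting to characterise the pairs $(H,r)$ for which the error in Theorem~\ref{t:Moon} is bounded. Finally, in view of~\cite{BS}, one may ask whether (B.1) holds with $\eps=2^{-O(\ell)}$.

\end{document}
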